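\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\eps}{\varepsilon}

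\title[Slope inequalities over higher dimensional bases]{On slope inequalities for families of curves over higher dimensional bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of T. Zhang on the existence of a Cornalba--Harris--Xiao inequality for families of curves with total space of arbitrary dimension $n$. For semi-stable families such an inequality holds with a constant independent of the genus, and for even $n$ the best constant in its two-sided form is $\pi^n$ up to a factor $(n+1)^3$. Without semi-stability there is no such inequality for any $n\geq 4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The slope inequality of Cornalba--Harris \cite{CH} and Xiao \cite{Xiao} states that a relatively minimal fibration $f:X\to Y$ of a complex surface over a curve, with fibers of genus $g\geq 2$, satisfies
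\begin{equation}\label{eq CHX}
K_{X/Y}^2\geq \frac{4g-4}{g}\deg f_*\omega_{X/Y}.
\end{equation}
For a fibration of curves with $\dim X=n$, T. Zhang \cite{Zhang1} proposed to define the slope as the ratio of $K_{X/Y}^n$ to the top Chern character $\ch_{n-1}(f_*\omega_{X/Y})$ of the Hodge bundle. He asked whether an inequality of the type \eqref{eq CHX} holds between these two numbers in every dimension, cf. \cite[Section 1]{Zhang1} and \cite[Section 1.3]{Zhang2}. A related question for polarized fibrations is raised in \cite[Question 2.4]{CPT}.

As far as we know, the only previous results on Zhang's question are his own. The terminology is recalled in Definition \ref{def fibration}.

\begin{theorem}[Zhang's inequality, \cite{Zhang1,Zhang2}]\label{thm zhang}
Let $f:X\to Y$ be a relatively minimal fibration of curves of genus $g\geq 2$, with $\dim X=n$. Then
\begin{equation}\label{eq zhang}
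K_{X/Y}^n\geq 2\,n!\,\frac{g-1}{g+n-2}\,\ch_{n-1}(f_*\omega_{X/Y})
\end{equation}
in each of the following cases:
\begin{itemize}
\item $n=3$;
\item $Y$ is an abelian variety;
\item $f$ is semi-stable, and $Y$ is finitely covered by an abelian variety or by a smooth toric Fano variety.
\end{itemize}
\end{theorem}

His proofs compare $\ch_{n-1}$ with the number of sections of the pull-backs of the Hodge bundle under endomorphisms of large degree. This requires control of higher cohomology, which is the reason for the restrictions on $Y$.

In this paper we answer the question over arbitrary bases. For semi-stable fibrations, which is the setting of Cornalba and Harris, the answer is positive. Since $\ch_{n-1}$ can have either sign, we bound its absolute value.

\begin{theorem}[semi-stable fibrations]\label{thm semistable}
Let $f:X\to Y$ be a semi-stable fibration of curves of genus $g\geq2$ over any smooth projective variety $Y$, with $\dim X=n\geq 2$. Then
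$$K_{X/Y}^n\geq \frac{\pi^n}{(n+1)^3}\,\big|\ch_{n-1}(f_*\omega_{X/Y})\big|.$$
\end{theorem}

The right hand side vanishes if $n$ is odd or $n>2g$, cf. Section 2. In all the remaining cases the constant is optimal up to the factor $(n+1)^3$:

\begin{theorem}[hyperelliptic fibrations]\label{thm hyperelliptic}
Let $g\geq 2$, and let $n$ be even with $2\leq n\leq 2g$. There is a semi-stable fibration $f:X\to Y$ of hyperelliptic curves of genus $g$ with $\dim X=n$ such that
$$0\leq K_{X/Y}^n<\pi^n\cdot(-1)^{n/2-1}\,\ch_{n-1}(f_*\omega_{X/Y}).$$
\end{theorem}

\begin{remark}
(1) The best constant therefore grows exponentially in $n$, whereas the constant in \eqref{eq zhang} grows factorially. In particular \eqref{eq zhang} does not extend to semi-stable fibrations over arbitrary bases. It fails for every $n\geq 6$ with $n\equiv 2\pmod 4$, cf. Corollary \ref{cor failure}.

(2) We do not determine the best constant exactly. When $4$ divides $n$, our examples have $\ch_{n-1}<0$, so in those dimensions they only concern the inequality with the absolute value.
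\end{remark}

For general relatively minimal fibrations the answer is negative, in every genus and in every dimension beyond those covered by \eqref{eq CHX} and by the first case of Theorem \ref{thm zhang}.

\begin{theorem}[fibrations of slope zero]\label{thm zero}
For all $n\geq 4$ and $g\geq 2$ there is a relatively minimal fibration $f:X\to Y$ of curves of genus $g$ with $\dim X=n$ such that
$$K_{X/Y}^n=0\qquad\text{and}\qquad \ch_{n-1}(f_*\omega_{X/Y})>0.$$
The sheaf $f_*\omega_{X/Y}$ is locally free, and $X$ can be taken smooth if $g$ is odd.
\end{theorem}

The proof of Theorem \ref{thm semistable} does not count sections. Mumford's formula \cite{Mumford} expresses $\ch_{n-1}$ through $K_{X/Y}^n$ and intersection numbers on the locus of nodes, and the problem is to bound the latter by the former. We blow up the nodes, with exceptional divisor $D$, and study the classes $K_{X/Y}-\eps D$. The rate $\pi^n$ corresponds to $\eps=\frac12$, but this class need not be nef: it is negative on a smooth rational component of a fiber with three nodes. We show that components of small degree only affect subvarieties of small dimension. This allows us to intersect $n$ classes $K_{X/Y}-\eps_jD$ in which $\eps_j$ tends to $\frac12$. The device of letting a coefficient depend on the dimension is in the spirit of Demailly's self-intersection inequality \cite[Section 10]{Demailly}.

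Section 2 fixes the notation, recalls Mumford's formula, and gives an elementary bound which degenerates as the genus grows. Theorems \ref{thm semistable}, \ref{thm hyperelliptic} and \ref{thm zero} are proved in Sections 3, 4 and 5 respectively.

\section{A coarse bound for nef Hodge bundles}

We work over $\Cbb$, and identify a zero-cycle class on a projective variety with its degree. Our terminology follows \cite{Zhang1,Zhang2}.

\begin{definition}[fibrations of curves]\label{def fibration}
A fibration of curves of genus $g$ is a flat Cohen--Macaulay morphism $f:X\to Y$ with connected fibers, from a normal projective variety of dimension $n\geq2$ onto a smooth projective variety of dimension $n-1$, whose general fiber is a smooth curve of genus $g$. We write
$$K=K_{X/Y},\qquad \Ecal=f_*\omega_{X/Y}.$$
The fibration is \emph{relatively minimal} if $K$ is $\Qbb$-Cartier and nef. It is \emph{semi-stable}, resp. \emph{stable}, if all its fibers are so in the sense of Deligne and Mumford.
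\end{definition}

We use the following standard facts on the stacks $\Mbar_{h,k}$ of stable $k$-pointed curves of genus $h$, cf. \cite[Chapters XII--XIV]{ACG}.
\begin{itemize}
\item For a family of stable pointed curves over a projective base, with $\Sigma$ the sum of the marked sections, the line bundle $\omega(\Sigma)$ is nef on the total space.
\item The cotangent line classes $\psi_i$ are nef.
\item The clutching morphisms $\prod_v\Mbar_{h_v,k_v}\to\Mbar_g$ are representable and finite.
\end{itemize}
For a semi-stable fibration of genus $g\geq2$, the contraction onto the stable model is crepant and does not change $\Ecal$. In particular such a fibration is relatively minimal.

\begin{definition}[the locus of nodes]\label{def nodes}
For a family of nodal curves $X\to Y$, the locus of nodes $Z\subset X$ is the subscheme defined by the first Fitting ideal of $\Omega^1_{X/Y}$. Its formation commutes with base change. \'Etale locally near a node we have
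$$X=\{xy=t\}\subset Y\times\Abb^2,\qquad Z=\{x=y=0\},$$
with $t$ a function on $Y$, so that $Z$ is identified with $\{t=0\}\subset Y$.

Suppose now that $f:X\to Y$ is a fibration of curves which underlies a family of stable pointed curves, the set of marked points being possibly empty. Then $t\neq0$, so $x,y$ is a regular sequence and $Z$ is regularly embedded of pure dimension $n-2$. Let $\widetilde Z\to Z$ be the \'etale double cover which orders the two branches at the node. On $\widetilde Z$ the conormal bundle of $Z$ is the direct sum of the cotangent lines to the two branches. Their classes $\psi,\psi'$ are nef, as one sees by normalizing the node. We put
$$N_{a,b}=N_{a,b}(f)=\frac12\int_{\widetilde Z}\psi^a\psi'^b\ \geq 0\qquad(a+b=n-2).$$
The residue trivializes $\omega_{X/Y}$ on $\widetilde Z$, so $K$ is numerically trivial on $Z$.
\end{definition}

The following is \cite[Section 5]{Mumford}; for pointed curves see \cite[Chapter XVII, Section 5]{ACG}. In the pointed case it is usually written with the class $\kappa_{n-1}-\sum_i\psi_i^{n-1}$, which equals $f_*(K^n)$.

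\begin{proposition}[Mumford's formula]\label{prop mumford}
Let $f:X\to Y$ be a fibration of curves of genus $g\geq0$ which underlies a family of stable pointed curves. If $n$ is odd then $\ch_{n-1}(\Ecal)=0$. If $n$ is even then
$$\ch_{n-1}(\Ecal)=\frac{B_n}{n!}\Big(K^n+\sum_{a+b=n-2}(-1)^aN_{a,b}\Big),$$
where $B_n$ is the Bernoulli number.
\end{proposition}

Recall that for even $n$
\begin{equation}\label{eq euler}
\frac{B_n}{n!}=(-1)^{n/2-1}\,\frac{2\zeta(n)}{(2\pi)^n}.
\end{equation}
Mumford also shows that the Chern polynomial $c(u)$ of $\Ecal$ satisfies $c(u)c(-u)=1$. Hence $c'(u)/c(u)=c'(u)c(-u)$ has degree at most $2g-1$ in $u$, and $\ch_j(\Ecal)=0$ for $j>2g$. Thus $\ch_{n-1}(\Ecal)$ can be non-zero only if $n$ is even and $n\leq 2g$.

If the constant is allowed to tend to zero with the genus, then a slope inequality follows from the nefness of $\Ecal$ alone.

\begin{proposition}[coarse bound]\label{prop coarse}
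Let $f:X\to Y$ be a relatively minimal fibration of curves of genus $g\geq2$ such that $\Ecal$ is a nef vector bundle, and put $w=g(g+1)/2$. Then
$$K^n\geq\frac{(2g-2)(n-1)!}{w^{n-1}}\,\big|\ch_{n-1}(\Ecal)\big|.$$
\end{proposition}

\begin{proof}
Put $\lambda=c_1(\Ecal)$. On the smooth locus of $X$ we have the derivation $\Ocal_X\to\Omega^1_{X/Y}\to\omega_{X/Y}$, and the associated Wronskian is a non-zero map $f^*\det\Ecal\to\omega_{X/Y}^{\otimes w}$. Since $X$ is normal, $wK-f^*\lambda$ is effective. As $K$ and $f^*\lambda$ are nef, we obtain
$$w^{n-1}K^n\geq w^{n-2}K^{n-1}\cdot f^*\lambda\geq\cdots\geq K\cdot f^*\lambda^{n-1}=(2g-2)\lambda^{n-1}.$$
The power sum $(n-1)!\,\ch_{n-1}$ is the alternating sum of the Schur polynomials of hook shape of degree $n-1$. On the other hand, every Schur polynomial of that degree occurs in $c_1^{n-1}$ with a positive integer coefficient. Schur polynomials of a nef bundle are non-negative by \cite{FL} and a passage to the limit. Hence $(n-1)!\,|\ch_{n-1}(\Ecal)|\leq\lambda^{n-1}$.
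\end{proof}

This constant is of order $g^{3-2n}$, whereas the constants in \eqref{eq CHX} and \eqref{eq zhang} stay away from zero. The next section removes the dependence on $g$ in the semi-stable case.

\section{Semi-stable fibrations}

We begin with one-parameter families. Applying the Hodge index theorem to a section and the dualizing sheaf is a classical method, cf. \cite{Harris} and \cite[Section 5]{AFSW}. We need to keep track of the local contributions of the nodes and of the dependence on the degree of the fibers.

\begin{lemma}[sections through the nodes]\label{lem section}
Let $S\to B$ be a family of stable $k$-pointed curves of genus $h$ over a smooth projective curve, with smooth general fiber. Let $\Sigma$ be the sum of the marked sections and $Z_S$ the locus of nodes, and put
$$M=\omega_{S/B}(\Sigma),\qquad e=2h-2+k\geq1.$$
Then every section $s:B\to S$ which is not contained in $\Sigma$ satisfies
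$$M\cdot s\geq\frac{e}{2(e+2)}\big(\Sigma\cdot s+\deg s^{-1}Z_S\big).$$
\end{lemma}

\begin{proof}
Let $\widehat S\to S$ be the minimal resolution, which is crepant, and let $\hat s$ be the strict transform of $s$. By adjunction,
$$\hat s^2=-\omega_{S/B}\cdot s=-M\cdot s+\Sigma\cdot s.$$
Suppose that $s$ passes through a node $p$ with local equation $xy=t^l$, where $t$ is a local parameter on $B$. Let $a_p,b_p\geq1$ be the vanishing orders of $x$ and $y$ along $s$. Then $a_p+b_p=l$, and $p$ contributes $\min(a_p,b_p)$ to $\deg s^{-1}Z_S$.

Over $p$ lies a chain of $l-1$ curves of self-intersection $-2$, with $x/t^i$ a coordinate on the $i$-th one. The section $\hat s$ meets only the $a_p$-th curve, and meets it transversally. The corresponding diagonal entry of the inverse of the Cartan matrix of type $A_{l-1}$ is $a_pb_p/l$. Hence the self-intersection of the $\Qbb$-Cartier divisor $s$ on $S$ is
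$$s^2=\hat s^2+\sum_p\frac{a_pb_p}{a_p+b_p}\geq -M\cdot s+\Sigma\cdot s+\frac12\deg s^{-1}Z_S.$$

The class $s-M/e$ has degree zero on the fibers, so $(s-M/e)^2\leq0$ by the Hodge index theorem. Since $M$ is nef, we have $M^2\geq0$, and therefore $s^2\leq\frac2e\,M\cdot s$. Comparing the two estimates gives
$$\Big(1+\frac2e\Big)M\cdot s\geq\Sigma\cdot s+\frac12\deg s^{-1}Z_S,$$
and the lemma follows because $\Sigma\cdot s\geq0$.
\end{proof}

Now let $f:X\to Y$ be a stable fibration of genus $g\geq2$. Let $\widetilde X\to X$ be the blow-up of the locus of nodes $Z$, and let $D$ be the exceptional Cartier divisor. We also write $K$ for its pull-back to $\widetilde X$.

Since $Z$ is regularly embedded, $D$ is the bundle of one-dimensional quotients of the conormal bundle of $Z$, and $\xi=-D|_D$ is its tautological class. By Definition \ref{def nodes} the conormal bundle is nef, with Chern roots $\psi,\psi'$. Thus $\xi$ is nef, $K|_D$ is numerically trivial, and
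\begin{equation}\label{eq segre}
(-D)^n=-\int_D\xi^{n-1}=-\sum_{a+b=n-2}N_{a,b}.
\end{equation}
We define $\Qbb$-divisors $L_j=K-\eps_jD$ on $\widetilde X$ by
$$\eps_1=\eps_2=\frac16,\qquad \eps_j=\frac{j-1}{2(j+2)}\quad(j\geq3).$$

\begin{proposition}[positivity on the blow-up]\label{prop positivity}
For every irreducible subvariety $V\subset\widetilde X$ of dimension $j$,
$$L_1\cdots L_j\cdot V\geq0.$$
\end{proposition}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. If $V\subset D$, then each $L_i|_V\equiv\eps_i\xi|_V$ is nef and we are done. So assume that $j\geq1$ and $V\not\subset D$.

The family $X\times_YV\to V$ has a tautological section, which passes through a smooth point of the generic fiber. Consider the clutching morphism $\prod_v\Mbar_{h_v,k_v}\to\Mbar_g$ attached to the dual graph of the geometric generic fiber. Its base change to $V$ is finite and surjective. Let $W$ be a projective resolution of a component of this base change which dominates $V$. Then $W\to V$ is generically finite, and it suffices to prove that $L_1\cdots L_j\geq0$ on $W$.

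The family $X_W=X\times_YW$ is obtained by gluing families of stable pointed curves $\Ccal_v\to W$, each with smooth general fiber, along their marked sections. The map $\coprod_v\Ccal_v\to X_W$ is finite, and it is an isomorphism away from the nodes. As $W$ is normal, the tautological section lifts to a section $s:W\to\Ccal$ of one of these families. Let $(h,k)$ be the type of $\Ccal$, let $\Sigma$ be the sum of its marked sections, and let $Z_\Ccal$ be its locus of nodes. Note that $s(W)\not\subset\Sigma$.

For the natural map $\gamma:\Ccal\to X$ we have
\begin{equation}\label{eq pullback}
\gamma^*\omega_{X/Y}=\omega_{\Ccal/W}(\Sigma),\qquad
\Ical_Z\cdot\Ocal_\Ccal=\Ical_{Z_\Ccal}\cdot\Ocal_\Ccal(-\Sigma).
\end{equation}
The second equality is clear away from $\Sigma$. Near a glued section, $X_W$ is given by $xy=0$, and the ideal $(x,y)$ restricts to $(x)$ on the branch $y=0$.

The map $W\to X$ equals $\gamma\circ s$, and it pulls $\Ical_Z$ back to the invertible ideal of $D|_W$. By \eqref{eq pullback}, $s^{-1}Z_\Ccal$ is therefore a Cartier divisor on $W$, and
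\begin{equation}\label{eq onW}
K|_W=s^*\omega_{\Ccal/W}(\Sigma),\qquad D|_W=s^*\Sigma+s^{-1}Z_\Ccal.
\end{equation}
We distinguish two cases.

(1) Suppose that $j>3h-2+k$. The section $s$ defines a morphism from $W$ to the universal curve over $\Mbar_{h,k}$. Since $s^{-1}Z_\Ccal$ is a Cartier divisor, this morphism lifts to the blow-up of the universal curve along its locus of nodes. That blow-up is a proper Deligne--Mumford stack of dimension $3h-2+k<j$, and by \eqref{eq onW} both $K|_W$ and $D|_W$ are pulled back from it. Hence $L_1\cdots L_j=0$ on $W$.

(2) Suppose that $j\leq3h-2+k$, and put $e=2h-2+k\geq1$. Then $j\leq\frac32e+1$, so $e\geq\max\{1,\frac23(j-1)\}$, and consequently
$$\frac{e}{2(e+2)}\geq\eps_j.$$
Let $U\subset W$ be the dense open subset over which $\Ccal$ is smooth and $s$ avoids $\Sigma$. Let $B$ be the normalization of any irreducible complete curve in $W$ which meets $U$. Then $D\cdot B\geq0$. Lemma \ref{lem section} for $\Ccal\times_WB\to B$, together with \eqref{eq onW}, gives
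$$K\cdot B\geq\frac{e}{2(e+2)}\,D\cdot B\geq\eps_j\,D\cdot B.$$

By \cite[Theorem 0.2]{BDPP}, a divisor on a smooth projective variety is pseudo-effective if it has non-negative degree on every covering family of irreducible curves. So $L_j|_W$ is pseudo-effective. By the induction hypothesis and the projection formula, $L_1\cdots L_{j-1}$ is non-negative on every prime divisor of $W$, hence on every pseudo-effective class. Therefore $L_1\cdots L_{j-1}\cdot L_j\geq0$ on $W$.
\end{proof}

\begin{corollary}[bound on the nodal terms]\label{cor nodes}
For every stable fibration of genus $g\geq2$ with $\dim X=n$,
$$\sum_{a+b=n-2}N_{a,b}\leq 3\cdot2^{n-3}\,n(n+1)(n+2)\,K^n.$$
\end{corollary}

\begin{proof}
Take $V=\widetilde X$ in Proposition \ref{prop positivity}. All the monomials which contain both $K$ and $D$ vanish, because $K|_D\equiv0$. By \eqref{eq segre},
$$0\leq L_1\cdots L_n=K^n-\eps_1\cdots\eps_n\sum_{a+b=n-2}N_{a,b}.$$
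Finally,
$$\frac{1}{\eps_1\cdots\eps_n}=36\cdot2^{n-2}\prod_{j=3}^n\frac{j+2}{j-1}=3\cdot2^{n-3}\,n(n+1)(n+2).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm semistable}]
We may replace $f$ by its stable model. If $n$ is odd, then $\ch_{n-1}(\Ecal)=0$ and $K^n\geq0$. If $n=2$, then $\deg\Ecal\geq0$ by Proposition \ref{prop mumford}, and the claim follows from \eqref{eq CHX} since $\pi^2/27<2$.

Let $n\geq4$ be even. The numbers $N_{a,b}$ are non-negative, so Proposition \ref{prop mumford}, \eqref{eq euler} and Corollary \ref{cor nodes} give
$$\begin{aligned}
|\ch_{n-1}(\Ecal)|&\leq\frac{2\zeta(n)}{(2\pi)^n}\Big(1+3\cdot2^{n-3}\,n(n+1)(n+2)\Big)K^n\\
&\leq\frac{2\zeta(n)}{(2\pi)^n}\cdot3\cdot2^{n-3}(n+1)^3K^n
=\frac{3\zeta(n)}{4}\cdot\frac{(n+1)^3}{\pi^n}\,K^n.
\end{aligned}$$
The theorem follows from $\zeta(n)\leq\zeta(4)<\frac43$.
\end{proof}

For a smooth fibration and even $n$, Mumford's formula reads $K^n=\frac{(2\pi)^n}{2\zeta(n)}|\ch_{n-1}(\Ecal)|$. We show next that the nodes really do lower the exponential rate from $2\pi$ to $\pi$.

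\section{Hyperelliptic fibrations}

Fix $g\geq2$ and an even integer $n$ with $2\leq n\leq2g$, and put
$$k=2g+2,\qquad r=2g-n.$$
We evaluate Mumford's formula on hyperelliptic curves by descending to genus zero. Faber and Pandharipande \cite{FP} used this method to integrate $\ch_{2g-1}$ over the whole hyperelliptic locus, which is the case $r=0$ below.

\begin{example}[linear sections of the hyperelliptic locus]\label{ex hyperelliptic}
By \cite{Kapranov}, the class $\psi_k$ defines a birational morphism $\Mbar_{0,k}\to\Pbb^{2g-1}$. Let $Y_0$ be the preimage of a general linear subspace of dimension $n-1$. It is an irreducible subvariety of class $\psi_k^r$ which is not contained in the boundary.

By the theory of admissible covers \cite[Section 4]{HM}, there is a smooth projective variety $Y$ and a generically finite morphism $Y\to Y_0$, of some degree $d$, with the following property. Let $P\to Y$ be the pull-back of the universal curve, and let $\Sigma$ be the sum of its $k$ sections. Then there is a family of admissible double covers $\rho:X\to P$ branched along $\Sigma$.

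Call a node of a fiber of $P$ even or odd according to the parity of the number of marked points on either side of it. The local structure of $\rho$ at the nodes is as follows.
\begin{itemize}
\item Over an even node, $\rho$ is \'etale.
\item Over an odd node, $X$ is given by $xy=t$ and $P$ by $uv=t^2$, with $u=x^2$ and $v=y^2$.
\end{itemize}
We have $K_{X/Y}=\rho^*(K_{P/Y}+\frac12\Sigma)$. This class has non-negative degree on every component of every fiber, so $f:X\to Y$ is a semi-stable fibration of genus $g$. With the ramification sections as marked points, it is a family of stable pointed curves.
\end{example}

\begin{proposition}[invariants of the example]\label{prop hyperelliptic}
For the fibration of Example \ref{ex hyperelliptic},
$$\begin{aligned}
\frac1d\,K^n&=2\binom{2g}{n}-2^{1-n}\left((2g+1)\binom{2g-1}{n-1}+1\right),\\
\frac1d\,\ch_{n-1}(\Ecal)&=(2-2^{1-n})\frac{B_n}{n!}\sum_{\substack{0\leq i\leq n\\ i\ \even}}\binom{2g+1}{i}\binom{2g-i}{n-i}.
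\end{aligned}$$
\end{proposition}

\begin{proof}
We use the standard formula
$$\int_{\Mbar_{0,l}}\psi_1^{a_1}\cdots\psi_l^{a_l}=\frac{(l-3)!}{a_1!\cdots a_l!}\qquad(a_1+\cdots+a_l=l-3).$$
It gives
$$\begin{aligned}
A&:=\int_{\Mbar_{0,k+1}}\psi_{k+1}^n\psi_k^r=\binom{2g}{n},\\
Q&:=\sum_{i=1}^k\int_{\Mbar_{0,k}}\psi_i^{n-1}\psi_k^r=(2g+1)\binom{2g-1}{n-1}+1.
\end{aligned}$$
On the universal curve $\Mbar_{0,k+1}\to\Mbar_{0,k}$, the class of $\omega(\Sigma)$ is $\psi_{k+1}$. It is trivial on each of the disjoint sections $\sigma_i$, and $\sigma_i|_{\sigma_i}=-\psi_i$. Moreover the class $\psi_k$ on $\Mbar_{0,k+1}$ differs from the pull-back of $\psi_k$ by $\sigma_k$. Hence for every rational number $c$,
$$\big(K_{P/Y}+\Sigma-c\Sigma\big)^n=d\,(A-c^nQ).$$
Taking $c=1$ and $c=\frac12$, we obtain
\begin{equation}\label{eq Kn}
K_{P/Y}^n=d\,(A-Q),\qquad K^n=d\,(2A-2^{1-n}Q).
\end{equation}
This proves the first formula.

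Write $dT_\even$ and $dT_\odd$ for the contributions of the even and the odd nodes to $\sum(-1)^aN_{a,b}$ for the fibration $P\to Y$. The Hodge bundle of this fibration is zero, so Proposition \ref{prop mumford} and \eqref{eq Kn} yield
\begin{equation}\label{eq genus0}
A-Q+T_\even+T_\odd=0.
\end{equation}

Over an even node of $P$ lie two nodes of $X$, with the same local equation and the same cotangent lines. Over an odd node lies a single node. Its locus has half the multiplicity, and its two cotangent classes are half of those on $P$, so its contribution is multiplied by $2^{-1}\cdot2^{-(n-2)}$. By Proposition \ref{prop mumford}, \eqref{eq Kn} and \eqref{eq genus0},
$$\begin{aligned}
\frac1d\,\ch_{n-1}(\Ecal)&=\frac{B_n}{n!}\big(2A-2^{1-n}Q+2T_\even+2^{1-n}T_\odd\big)\\
&=\frac{B_n}{n!}\,(2-2^{1-n})(A+T_\even).
\end{aligned}$$

The even nodes are indexed by the subsets $I\subset\{1,\dots,k-1\}$ of even cardinality $i$ with $2\leq i\leq2g$. The boundary divisor attached to $I$ is $\Mbar_{0,i+1}\times\Mbar_{0,k-i+1}$, and $\psi_k$ comes from the second factor. As the first factor has dimension $i-2$, only the term with $a=i-2$ and $b=n-i$ survives, and this requires $i\leq n$. Since $a$ is even, the contribution of $I$ to $T_\even$ is
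$$\int_{\Mbar_{0,k-i+1}}\psi'^{\,n-i}\psi_k^r=\binom{2g-i}{n-i}.$$
There are $\binom{2g+1}{i}$ subsets of cardinality $i$, and $A$ supplies the term $i=0$ of the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hyperelliptic}]
We have
$$\binom{2g+1}{i}\binom{2g-i}{n-i}\geq\binom{2g}{i}\binom{2g-i}{n-i}=\binom{2g}{n}\binom{n}{i}.$$
So the sum in Proposition \ref{prop hyperelliptic} is at least $2^{n-1}\binom{2g}{n}$, while $0\leq K^n<2d\binom{2g}{n}$. By \eqref{eq euler},
$$(-1)^{n/2-1}\ch_{n-1}(\Ecal)\geq\frac{(1-2^{-n})\zeta(n)}{\pi^n}\cdot2d\binom{2g}{n}>\frac{K^n}{\pi^n},$$
where we have used $(1-2^{-n})\zeta(n)=1+3^{-n}+5^{-n}+\cdots>1$.
\end{proof}

For instance, when $n=2$ the proposition gives $K^2=2g(g-1)d$ and $\deg\Ecal=g^2d/2$, so these fibrations attain equality in \eqref{eq CHX}.

\begin{corollary}\label{cor failure}
For every $n\geq6$ with $n\equiv2\pmod4$, there are semi-stable fibrations with $\dim X=n$ which violate \eqref{eq zhang}.
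\end{corollary}

\begin{proof}
For such $n$ and all $g\geq n/2$, Theorem \ref{thm hyperelliptic} gives $\ch_{n-1}(\Ecal)>0$ and $K^n<\pi^n\ch_{n-1}(\Ecal)$. The constant in \eqref{eq zhang} tends to $2\,n!$ as $g\to\infty$, and $2\,n!>\pi^n$ for $n\geq6$.
\end{proof}

Explicitly, for $n=6$ and $g=5$ we find $K^6=\frac{12053}{32}d$ and $\ch_5(\Ecal)=\frac{37}{60}d$. Their ratio is less than $611$, and the constant in \eqref{eq zhang} is $640$.

\section{Fibrations of slope zero}

By Proposition \ref{prop coarse}, the Hodge bundle of a fibration as in Theorem \ref{thm zero} cannot be nef. We construct isotrivial fibrations whose Hodge bundle contains a line bundle which is not nef but has positive top self-intersection.

\begin{lemma}[the base]\label{lem base}
For every $n\geq4$ there are a smooth projective variety $Y$ of dimension $n-1$, divisors $H_1,H_2$ on $Y$, and non-zero smooth divisors $\Delta_i\in|2H_i|$ meeting transversally, such that
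\begin{itemize}
\item $H_1+H_2$ is nef and $(H_1+H_2)^{n-1}=0$;
\item $H_1^{n-1}>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\ell\subset\Pbb^{n-2}$ be a line, and let $Y'$ be the blow-up of $\Pbb^{n-2}\times\Pbb^1$ along $\ell\times\{0\}$. The fiber of $Y'\to\Pbb^1$ over $0$ is $F_1+F_2$, where $F_1$ is the strict transform of $\Pbb^{n-2}\times\{0\}$ and $F_2$ is the exceptional divisor. These two divisors are smooth and meet transversally. Their sum is nef, with square zero.

The divisor $F_1$ is the blow-up of $\Pbb^{n-2}$ along $\ell$, and $F_1|_{F_1}=-T$, where $T=F_1\cap F_2$ is the preimage of $\ell$. Therefore
$$F_1^{n-1}=\int_{F_1}(-T)^{n-2}=\deg N_{\ell/\Pbb^{n-2}}=n-3>0.$$

Two applications of the Bloch--Gieseker covering construction \cite[Theorem 4.1.10]{Laz} give a finite surjective morphism $\nu:Y\to Y'$, with $Y$ smooth and irreducible, such that $\nu^*F_i\sim2H_i$ for some divisors $H_i$. The coverings can be taken in general position, so that the divisors $\Delta_i=\nu^*F_i$ are smooth and meet transversally. The required properties are inherited from $Y'$.
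\end{proof}

\begin{proof}[Proof of Theorem \ref{thm zero}]
Take $Y$, $H_i$ and $\Delta_i$ as in Lemma \ref{lem base}. Let $q:\widetilde Y\to Y$ be the fiber product of the two double covers defined by $\Delta_i\in|2H_i|$. It is a smooth connected Galois cover with group $G=\langle\tau_1,\tau_2\rangle\simeq(\Zbb/2)^2$, where $\tau_i$ is the involution of the $i$-th double cover. We have $K_{\widetilde Y/Y}=q^*(H_1+H_2)$ and
$$q_*\omega_{\widetilde Y/Y}=\Ocal_Y\oplus\Ocal_Y(H_1)\oplus\Ocal_Y(H_2)\oplus\Ocal_Y(H_1+H_2).$$
Here $\tau_i$ acts by $-1$ on the two summands which involve $H_i$, and trivially on the other two.

Let $C$ be the smooth projective curve $y^2=x^{2g+2}+1$, of genus $g$. Let $G$ act on it by
$$\tau_1(x,y)=(x,-y),\qquad\tau_2(x,y)=(-x,y).$$
Using the diagonal action, we define
$$f:X=(C\times\widetilde Y)/G\longrightarrow Y.$$
The variety $X$ has quotient singularities, so it is normal, Cohen--Macaulay and $\Qbb$-factorial. The fibers of $f$ are connected of dimension one and $Y$ is smooth, so $f$ is flat and Cohen--Macaulay. Its general fiber is $C$.

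The group $G$ acts faithfully on both factors, so the quotient map $C\times\widetilde Y\to X$ is \'etale in codimension one. It pulls $K$ back to $\mathrm{pr}_1^*K_C+\mathrm{pr}_2^*q^*(H_1+H_2)$. Hence $K$ is nef, and
$$K^n=n(2g-2)(H_1+H_2)^{n-1}=0.$$

For the same reason,
$$\Ecal=\big(H^0(C,\omega_C)\otimes q_*\omega_{\widetilde Y/Y}\big)^G.$$
On the basis $x^i\,dx/y$ $(0\leq i\leq g-1)$ of $H^0(C,\omega_C)$, the involution $\tau_1$ acts by $-1$ and $\tau_2$ acts by $(-1)^{i+1}$. It follows that
$$\Ecal\simeq\Ocal_Y(H_1)^{\oplus\lfloor g/2\rfloor}\oplus\Ocal_Y(H_1+H_2)^{\oplus\lceil g/2\rceil},$$
and so
$$\ch_{n-1}(\Ecal)=\Big\lfloor\frac g2\Big\rfloor\frac{H_1^{n-1}}{(n-1)!}>0.$$

Finally, suppose that $g$ is odd. Then $\tau_1\tau_2$ exchanges the two points of $C$ over $x=0$ and the two points over $x=\infty$, so it acts freely on $C$. Every non-trivial stabilizer on $C\times\widetilde Y$ is therefore $\langle\tau_1\rangle$ or $\langle\tau_2\rangle$, and it acts as a reflection on each factor. Thus $X$ has transversal $A_1$-singularities along a smooth locus of codimension two, which is finite over $Y$, and $X$ is smooth elsewhere. Blowing up this locus gives a crepant resolution whose fibers over $Y$ still have dimension one. It is a relatively minimal fibration with smooth total space, and it has the same $K^n$ and the same $\Ecal$.
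\end{proof}

\begin{thebibliography}{00}

\bibitem{AFSW} J. Alper, M. Fedorchuk, D. I. Smyth, and F. van der Wyck, Log minimal model program for the moduli space of stable curves: the second flip, arXiv:1308.1148

\bibitem{ACG} E. Arbarello, M. Cornalba, and P. A. Griffiths, Geometry of algebraic curves, Vol. II, Grundlehren der mathematischen Wissenschaften, vol. 268, Springer, 2011

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, and T. Peternell, The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension, Journal of Algebraic Geometry 22 (2013), 201--248

\bibitem{CPT} G. Codogni, Z. Patakfalvi, and L. Tasin, Effective positivity of Hodge bundles and applications, arXiv:2506.10515

\bibitem{CH} M. Cornalba and J. Harris, Divisor classes associated to families of stable varieties, with applications to the moduli space of curves, Annales Scientifiques de l'\'Ecole Normale Sup\'erieure 21 (1988), 455--475

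\bibitem{Demailly} J.-P. Demailly, A numerical criterion for very ample line bundles, Journal of Differential Geometry 37 (1993), 323--374

\bibitem{FP} C. Faber and R. Pandharipande, Logarithmic series and Hodge integrals in the tautological ring (with an appendix by D. Zagier), Michigan Mathematical Journal 48 (2000), 215--252

\bibitem{FL} W. Fulton and R. Lazarsfeld, Positive polynomials for ample vector bundles, Annals of Mathematics 118 (1983), 35--60

\bibitem{Harris} J. Harris, Families of smooth curves, Duke Mathematical Journal 51 (1984), 409--419

\bibitem{HM} J. Harris and D. Mumford, On the Kodaira dimension of the moduli space of curves, Inventiones Mathematicae 67 (1982), 23--86

\bibitem{Kapranov} M. Kapranov, Veronese curves and Grothendieck--Knudsen moduli space $\overline M_{0,n}$, Journal of Algebraic Geometry 2 (1993), 239--262

\bibitem{Laz} R. Lazarsfeld, Positivity in algebraic geometry I, Ergebnisse der Mathematik und ihrer Grenzgebiete, vol. 48, Springer, 2004

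\bibitem{Mumford} D. Mumford, Towards an enumerative geometry of the moduli space of curves, Arithmetic and Geometry, Vol. II, Progress in Mathematics, vol. 36, Birkh\"auser, 1983, 271--328

\bibitem{Xiao} G. Xiao, Fibered algebraic surfaces with low slope, Mathematische Annalen 276 (1987), 449--466

\bibitem{Zhang1} T. Zhang, Slope inequality for families of curves over surfaces, arXiv:1512.03933

\bibitem{Zhang2} T. Zhang, Relative Clifford inequality for varieties fibered by curves, arXiv:1706.06523

\end{thebibliography}
\end{document}
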